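\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[One-sided multipliers and norming states]{One-sided Multipliers of
Operator Spaces \\ and Norming States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Effros and Zarikian characterized the contractive left multipliers
of an operator space by a matrix norm inequality. Their theorem, including
its self-adjoint and projection cases, is proved here from the triangle
inequality, the scalar Hahn--Banach theorem and the GNS construction.
Injective envelopes, completely positive maps and $C^*$-modules are not
used. The resulting embedding implements all left multipliers at once, each
with the least possible norm.
\end{abstract}
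\maketitle

\section{Introduction}

The matrix norms of a space of operators retain a good deal of information
about multiplication. A basic instance is the theorem of Blecher, Effros
and Zarikian \cite{BEZ}, which recognizes from these norms the mappings that
become left multiplications in a suitable representation. It leads quickly
to the abstract characterizations of operator algebras and operator modules,
and it underlies their weak$^*$ versions \cite{Dual}.

In this paper we give an elementary proof of that theorem. We show that the
norm of each matrix over the space is attained at a state for which the
given mapping decreases the GNS seminorm. The mapping itself then acts on
the GNS space as the required operator.

To state the result, let $X$ be an operator space, and let
$C_2(X)=M_{2,1}(X)$. A linear mapping $\varphi:X\to X$ determines
\[
\tau^c_\varphi:C_2(X)\to C_2(X):
\begin{bmatrix}x\\ y\end{bmatrix}\mapsto
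\begin{bmatrix}\varphi(x)\\ y\end{bmatrix}.
\]
A completely bounded mapping $T$ of an operator space into itself is
\emph{completely hermitian} if $\|e^{itT}\|_{cb}=1$ for all real $t$. A
linear idempotent $P:X\to X$ is a \emph{complete left $M$-projection} if
\[
\nu_P:X\to C_2(X):x\mapsto\begin{bmatrix}P(x)\\ x-P(x)\end{bmatrix}
\]
is a complete isometry.

\begin{theorem}[{\cite[Theorem 1.1]{BEZ}}]\label{main}
For a linear mapping $\varphi$ of an operator space $X$ into itself,
conditions {\rm (a)} and {\rm (b)} are equivalent.
\begin{itemize}
\item[(a)] There are a complete isometry $\sigma:X\to B(H)$ and a
contraction (respectively, a self-adjoint operator, an orthogonal
projection) $b\in B(H)$ such that $\sigma(\varphi(x))=b\sigma(x)$ for all
$x\in X$.
\item[(b)] $\tau^c_\varphi$ is completely contractive (respectively,
$\tau^c_\varphi$ is completely hermitian, $\varphi$ is a complete left
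$M$-projection).
\end{itemize}
\end{theorem}

The difficulty lies in (b)$\Rightarrow$(a). The step that removes it is
Lemma \ref{cone}, a short observation about normed spaces. The theorem is
proved in \S\ref{mult}. In \S\ref{app} we note that our embedding is a
Shilov embedding in the sense of \cite{BEZ}, and in \S\ref{ex} we illustrate
the choice of states. These last two sections are not needed for the proof.

The multipliers in question were introduced by Blecher \cite{Shilov} and
W.~Werner \cite{Werner}; see also \cite{BP}. The proof in \cite{BEZ} extends
$\varphi$ to the injective envelope $I(X)$, then to $I(X)^{**}$, and then,
by Morita theory, to a von Neumann algebra. Paulsen found a much shorter
argument with $3\times3$ matrices, which has become the standard one (see
\cite[Chapter 16]{Paulsen}, \cite[Theorem 4.5.2]{BLM}, and \cite{Sharma} for
real spaces). Blecher gave another, in which the extension to $I(X)$ is
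recognized as a module map by a variant of a theorem of Paschke (see
\cite[Theorem 3.1]{Two} and the survey cited there). These proofs all rest
on the Arveson--Wittstock extension theorem, on the existence and rigidity
of Hamana's injective envelope, and on the multiplicative structure which
the Choi--Effros theorem gives that envelope. As explained in
\cite[\S1]{BEZ}, one may also deduce the contractive case from Werner's
order-theoretic characterization of multipliers of non-unital operator
systems. The proof below needs none of these results.

Several of its other ingredients are borrowed. Obtaining states by
separation, and building from them Hilbert spaces of rows, is the method of
Effros and Ruan's proof of Ruan's theorem \cite{ER}. In the hermitian case,
the passage to $e^{it\varphi}$ comes from \cite{BEZ}, and the boundedness
argument is the classical one for symmetrizable operators, due to Krein and
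Lax (see \cite{Lax}). The projection case and the implications
(a)$\Rightarrow$(b) were already elementary in \cite{BEZ}, and we include
the same arguments for completeness.

\section{Some preliminaries}

We fix a nonzero operator space $X$, that is, a closed subspace of $B(L)$
for some Hilbert space $L$. We write $R_n(X)=M_{1,n}(X)$ and
$R_n=M_{1,n}(\mathbb C)$, and we regard scalars as multiples of the identity
of $L$. Mappings on $X$ are applied to matrices entry by entry, without
change of notation.

In Theorem \ref{main}(a) it makes no difference if we allow embeddings
$\sigma:X\to B(K,H)$, since we may replace $\sigma(x)$ and $b$ by the
operators
\[
\begin{bmatrix}0&\sigma(x)\\0&0\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}b&0\\0&0\end{bmatrix}
\quad\text{on } H\oplus K.
\]

Let $\mathcal S$ be the set of linear mappings $\varphi:X\to X$ for which
$\tau^c_\varphi$ is completely contractive. If $\varphi\in\mathcal S$,
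$x\in R_n(X)$ and $y\in M_{m,n}(X)$, then
\begin{equation}\label{hyp}
\|\varphi(x)^*\varphi(x)+y^*y\|
=\left\|\begin{bmatrix}\varphi(x)\\ y\end{bmatrix}\right\|^2
\le\left\|\begin{bmatrix}x\\ y\end{bmatrix}\right\|^2
=\|x^*x+y^*y\|.
\end{equation}
Indeed, after padding $x$ and $y$ with zeros to square matrices of the same
size and permuting rows, this is an instance of the complete contractivity
of $\tau^c_\varphi$.

The next lemma converts norm inequalities of this kind into linear ones.

\begin{lemma}\label{cone}
Suppose that $a$ is a unit vector in a real normed space $E$, and that
$C\subseteq E\times E$ is a convex cone containing $(0,0)$ such that
\[
\|a+v\|\le\|a+u\|\qquad\text{for all }(u,v)\in C.
\]
Then there is an $f\in E^*$ with $\|f\|=f(a)=1$ and $f(v)\le f(u)$ for all
$(u,v)\in C$.
\end{lemma}

\begin{proof}
Fix $(u,v)\in C$ and let $\lambda=\|a+u-v\|$. For each integer $k\ge1$ we
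have $(u/k,v/k)\in C$, and hence
\[
\|(k+1)a+u\|\le\lambda+\|ka+v\|\le\lambda+\|ka+u\|.
\]
By induction, $\|(k+1)a+u\|\le k\lambda+\|a+u\|$. Dividing by $k$ and
letting $k\to\infty$, we obtain $\lambda\ge1$.

Thus the convex set $\{a+u-v:(u,v)\in C\}$ misses the open unit ball. By the
Hahn--Banach theorem there is an $f\in E^*$ of norm one with
$f(a+u-v)\ge1$ for all $(u,v)\in C$. Taking $u=v=0$ gives $f(a)=1$, and it
follows that $f(u)\ge f(v)$ on $C$.
\end{proof}

\section{Multipliers}\label{mult}

We begin by choosing the states.

\begin{proposition}\label{state}
If $z\in M_n(X)$ and $\|z\|=1$, there is a state $f_z$ on $M_n(B(L))$ such
that $f_z(z^*z)=1$ and
\begin{equation}\label{dom}
f_z(\varphi(x)^*\varphi(x))\le f_z(x^*x)
\qquad(\varphi\in\mathcal S,\ x\in R_n(X)).
\end{equation}
\end{proposition}

\begin{proof}
Let $E$ be the self-adjoint part of $M_n(B(L))$, let $a=z^*z$, and let $C$
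be the convex cone of all pairs of finite sums
\[
(u,v)=\Big(\sum_i x_i^*x_i,\ \sum_i\varphi_i(x_i)^*\varphi_i(x_i)\Big),
\qquad x_i\in R_n(X),\ \varphi_i\in\mathcal S.
\]
We may pass from $a+u$ to $a+v$ by replacing the rows $x_i$ with
$\varphi_i(x_i)$ one at a time. No step increases the norm: apply
(\ref{hyp}), with $y$ formed by stacking $z$ and the other current rows.
Hence Lemma \ref{cone} applies and provides a functional $f$.

If $0\le h\le1$, then $\|a-h\|\le1$, so that $f(h)=1-f(a-h)\ge0$. Thus $f$
is positive, and $1=f(a)\le f(1)\le1$. Its complex linear extension is the
desired state.
\end{proof}

\begin{theorem}\label{embed}
There is a complete isometry $\sigma:X\to B(K,H)$ such that for every
$\varphi\in\mathcal S$ there is a contraction $b\in B(H)$ with
$\sigma(\varphi(w))=b\sigma(w)$ for all $w\in X$.
\end{theorem}

\begin{proof}
Given $z\in M_n(X)$ of norm one, we define a positive semidefinite form and
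a seminorm on $R_n(B(L))$ by
\[
\langle x,y\rangle_z=f_z(y^*x),\qquad |x|_z=f_z(x^*x)^{1/2}.
\]
Let $K_z$ and $H_z$ be the Hilbert spaces obtained from the subspaces $R_n$
and $R_n(X)$, respectively, by dividing out the null vectors and completing.
By means of its rows, an $m\times n$ matrix $x$ over $\mathbb C$ or $X$
represents a vector of $K_z^m$ or $H_z^m$, whose squared norm is
$f_z(x^*x)$.

For $w\in M_m(X)$ and $\alpha\in M_{m,n}(\mathbb C)$, the positivity of
$f_z$ gives
\[
f_z((w\alpha)^*(w\alpha))\le\|w\|^2f_z(\alpha^*\alpha).
\]
This says that the formula
\[
\sigma_z(w)\alpha=w\alpha\qquad(w\in X,\ \alpha\in R_n)
\]
defines a complete contraction $\sigma_z:X\to B(K_z,H_z)$. For $m=n$, $w=z$
and $\alpha=I_n$, both sides of the inequality equal $1$. Therefore
$\|\sigma_z(z)\|=1$.

If $\varphi\in\mathcal S$, then by (\ref{dom}) the mapping
$x\mapsto\varphi(x)$ on $R_n(X)$ induces a contraction $b_z$ on $H_z$. Since
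$\varphi(w\alpha)=\varphi(w)\alpha$, we have
\begin{equation}\label{inter}
b_z\sigma_z(w)=\sigma_z(\varphi(w))\qquad(w\in X).
\end{equation}
It remains to take $\sigma=\bigoplus_z\sigma_z$ and $b=\bigoplus_zb_z$,
where $z$ runs over the square matrices over $X$ of norm one, of all sizes.
\end{proof}

The same embedding serves in the hermitian case.

\begin{proposition}\label{herm}
Let $\sigma$ be the embedding just constructed. If $\tau^c_\varphi$ is
completely hermitian, there is a self-adjoint $b\in B(H)$ with
$\sigma(\varphi(w))=b\sigma(w)$ for all $w\in X$.
\end{proposition}

\begin{proof}
The mapping $\varphi$ is bounded, and after multiplying it by a positive
scalar we may assume that $\|\varphi\|\le1$. We have
\[
\tau^c_{\exp it\varphi}
=\begin{bmatrix}1&0\\0&e^{-it}\end{bmatrix}\exp(it\tau^c_\varphi),
\]
so $e^{it\varphi}\in\mathcal S$ for all real $t$. Fix $z\in M_n(X)$ of norm
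one, and let $x\in R_n(X)$. From (\ref{dom}) and the inequality
$|\cdot|_z\le\|\cdot\|$,
\[
|x|_z^2\ge|e^{it\varphi}(x)|_z^2
=|x|_z^2-2t\operatorname{Im}\langle\varphi(x),x\rangle_z+O(t^2)
\qquad(t\to0).
\]
Thus $\langle\varphi(x),x\rangle_z$ is always real, and by polarization
$\varphi$ is symmetric for the form $\langle\cdot,\cdot\rangle_z$.

The sequence $s_k=|\varphi^k(x)|_z$, $k\ge0$, is bounded by the sum of the
norms of the entries of $x$. By symmetry and the Cauchy--Schwarz inequality,
\[
s_k=\langle\varphi^{k-1}(x),\varphi^{k+1}(x)\rangle_z^{1/2}
\le(s_{k-1}s_{k+1})^{1/2}\le\tfrac12(s_{k-1}+s_{k+1})\qquad(k\ge1).
\]
A bounded convex sequence is non-increasing, so $|\varphi(x)|_z\le|x|_z$.
Hence $\varphi$ induces a self-adjoint contraction $b_z$ on $H_z$. It
satisfies (\ref{inter}), and we let $b=\bigoplus_zb_z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(b)$\Rightarrow$(a). The first two cases are Theorem \ref{embed} and
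Proposition \ref{herm}. If $\varphi$ is a complete left $M$-projection, take
$\sigma=\nu_\varphi:X\to B(L,L\oplus L)$ and $b=1\oplus0$. Since
$\varphi^2=\varphi$, we have $\sigma(\varphi(x))=b\sigma(x)$.

(a)$\Rightarrow$(b). Identify $X$ with $\sigma(X)$. Then $\tau^c_\varphi$ is
left multiplication by $b\oplus1$, which is completely contractive if
$\|b\|\le1$. If $b=b^*$, then $\exp(it\tau^c_\varphi)$ is left
multiplication by the unitary $e^{it(b\oplus1)}$, and so is completely
isometric. If $b$ is an orthogonal projection, then $\varphi^2=\varphi$, and
$\nu_\varphi$ is completely isometric because it is left multiplication by
the isometry
$\left[\begin{smallmatrix}b\\1-b\end{smallmatrix}\right]:H\to H\oplus H$.
\end{proof}

\section{An application}\label{app}

An embedding with the properties listed in the next result is called a
\emph{Shilov embedding} in \cite[\S1]{BEZ}. Its existence is derived there
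from the theory of the noncommutative Shilov boundary. We obtain it without
constructing that boundary.

\begin{corollary}
Let $\sigma$ be the embedding constructed in Theorem \ref{embed}. Suppose
that $\rho:X\to B(K',H')$ is a complete isometry, that $c\in B(H')$, and
that $\varphi:X\to X$ satisfies $\rho(\varphi(w))=c\rho(w)$ for all $w$.
Then there is a unique $b\in B(H)$ with $\sigma(\varphi(w))=b\sigma(w)$ for
all $w$, and $\|b\|\le\|c\|$. If $c^*\rho(X)\subseteq\rho(X)$, then
$b^*\sigma(X)\subseteq\sigma(X)$.
\end{corollary}

\begin{proof}
The rows $w\alpha$, with $w\in X$ and $\alpha\in R_n$, span $R_n(X)$. Hence
$\sigma(X)K$ has dense span in $H$, which gives uniqueness. We may assume
that $\|c\|=1$. Then $\varphi\in\mathcal S$, and Theorem \ref{embed}
provides $b$ with $\|b\|\le1$.

If $c^*\rho(X)\subseteq\rho(X)$, then the real and imaginary parts of $c$
multiply $\rho(X)$ into itself. They induce mappings $\varphi_1,\varphi_2$
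on $X$ with $\varphi=\varphi_1+i\varphi_2$, and each $\tau^c_{\varphi_j}$ is
completely hermitian. Let $b_1,b_2$ be the corresponding self-adjoint
operators from Proposition \ref{herm}. By uniqueness $b=b_1+ib_2$, and
therefore $b^*\sigma(w)=\sigma(\varphi_1(w)-i\varphi_2(w))$.
\end{proof}

\section{An example}\label{ex}

An arbitrary norming state will not do in Proposition \ref{state}. Let $X$
consist of the matrices
\[
d(s,t)=\operatorname{diag}\big(s,\,t,\,\tfrac12(s+t)\big)\in M_3(\mathbb C),
\qquad s,t\in\mathbb C.
\]
Deleting the third diagonal entry is a complete isometry, so the mapping
$\varphi(d(s,t))=d(s,0)$ belongs to $\mathcal S$. It is not a left
multiplication in $M_3(\mathbb C)$, since $d(1,-1)$ annihilates the third
basis vector and $d(1,0)$ does not.

Take $z=d(1,1)=1$, so that every state $f$ satisfies $f(z^*z)=1$. Let
$p_1,p_2,p_3$ be the values of $f$ on the diagonal matrix units. For
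$x=d(1,t)$ with $t$ real, (\ref{dom}) becomes
\[
0\le p_2t^2+\tfrac14p_3(2t+t^2).
\]
Small negative values of $t$ force $p_3=0$. Thus the state supplied by
Proposition \ref{state} discards the third coordinate, which is the one
lying outside the Shilov boundary of $X$.

\end{document}
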